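\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newcommand{\Proof}{\noindent{\sc Proof.\ }}
\newcommand{\Endproof}{\hfill$\square$\medskip}
\newcommand{\Or}{{\bf O}}
\newcommand{\Ot}{\widetilde{\bf O}}
\newcommand{\Zt}{{\bf Z}/2{\bf Z}}
\newcommand{\Dh}{{\cal D}^{-1/2}_{X/Y}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{A cocycle for tame twists of symmetric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\noindent{\it General twists.}
All schemes in this paper are noetherian with $2$ invertible, and cohomology is \'etale cohomology. Let $(E,q)$ be a symmetric bundle on a scheme $Y$, that is, a vector bundle with a unimodular symmetric bilinear form. Each class $\alpha$ in $H^1(Y,\Or(E))$ determines a twisted form $E_\alpha$. The determinant and the Clifford double cover of $\Or(E)$ attach to $\alpha$ classes $\delta^i(\alpha)$ in $H^i(Y,\Zt)$ for $i=1,2$ (see Sect.~1.a). Viewing $E$ itself as a twist of the sum of squares, one obtains in this way its Hasse-Witt invariants $w_1(E)$ and $w_2(E)$. The following comparison is due to Serre over a field \cite{Se2}, and to Cassou-Nogu\`es, Erez and Taylor over a scheme (\cite{CNET}, Thm.~0.2).

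\begin{thm}\label{general}
For every $\alpha$ in $H^1(Y,\Or(E))$,
\begin{itemize}
\item[i)] $w_1(E_\alpha)=w_1(E)+\delta^1(\alpha)$,
\item[ii)] $w_2(E_\alpha)=w_2(E)+w_1(E)\delta^1(\alpha)+\delta^2(\alpha)$.
\end{itemize}
\end{thm}

\noindent{\it Twists by tame coverings.}
The main theorem of \cite{CNET}, of which we give a short proof, concerns the following situation. Let $\pi:X\to Y=X/G$ be a finite flat morphism of connected regular schemes, where $G$ is a finite group acting on the right. Assume that $\pi$ is a $G$-torsor away from a normal crossings divisor $b$, and that it is tamely ramified along each irreducible component $b_h$ of $b$, with {\it odd} index $e_h$. (In \cite{CNET} the scheme $X$ is also projective; this will not be needed.) The inverse different then has the square root
$$
\Dh=O_X\Big(\sum_h\frac{e_h-1}{2}\,\pi^{-1}(b_h)_{\rm red}\Big).
$$
Given a symmetric bundle $(E,q)$ on $Y$ and a homomorphism $\rho:G\to\Gamma(Y,\Or(E))$, the {\it Fr\"ohlich twist} of $E$ is
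$$
E_{\rho,X}=\big(E\otimes_{O_Y}\pi_*\Dh\big)^G,
$$
with the form induced by $q$ (see Sect.~2.b).

The inertia group of a codimension one point of $X$ above $b_h$ acts on the cotangent line at that point by a character $\chi_h$. It also acts, through $\rho$, on the fibre of $\pi^*E$. Let $d_k^{(h)}$ be the multiplicity of $\chi_h^k$ in this fibre. The points in question are conjugate under $G$, so the choice among them is immaterial. The {\it ramification invariant} is the divisor
$$
R(\rho,X)=\sum_h d^{(h)}b_h\ ,\qquad\mbox{where}\qquad
d^{(h)}=\sum_{0<k<e_h/2}k\,d_k^{(h)}.
$$
A divisor and its image in $H^2(-,\Zt)$ under the Kummer boundary map will be denoted by the same symbol.

Choose a $2$-Sylow subgroup $G_2$ of $G$, put $Z=X/G_2$, and let $\phi:Z\to Y$ be the natural map. The normalisation $T$ of $Z\times_YX$ is a $G$-torsor over $Z$ (see Sect.~3.a), and $\rho$ carries its class to an element $\alpha$ of $H^1(Z,\Or(\phi^*E))$. The Stiefel-Whitney and spinor classes of $\phi^*\rho$ are defined from $\alpha$ in \cite{CNET}, Sect.~3.a. All we need is that
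\begin{equation}\label{def}
w_1(\phi^*\rho)=\delta^1(\alpha),\qquad
w_2(\phi^*\rho)+sp_2(\phi^*\rho)=\delta^2(\alpha),
\end{equation}
and these equalities are the definitions of $w_1$ and $sp_2$ given there.

\begin{thm}[\cite{CNET}, Thms.~0.6 (i) and 0.7]\label{tame}
The twist $E_{\rho,X}$ is a symmetric bundle on $Y$, and in $H^*(Z,\Zt)$ one has
\begin{align*}
w_1(\phi^*E_{\rho,X})&=w_1(\phi^*E)+w_1(\phi^*\rho),\\
w_2(\phi^*E_{\rho,X})&=w_2(\phi^*E)+w_1(\phi^*E)\,w_1(\phi^*\rho)\\
&\qquad+w_2(\phi^*\rho)+sp_2(\phi^*\rho)+\phi^*R(\rho,X).
\end{align*}
\end{thm}

\noindent{\it The method.}
We write down a cocycle for $\phi^*E_{\rho,X}$. Locally, the twist is obtained from $E$ by multiplying each eigenspace of inertia by a monomial. This operation is a product of rotations of hyperbolic planes, so it has an explicit lift $x_i$ to the Clifford group, and the cocycle is
$$
r(x_i)^{-1}\,\alpha_{ij}\,r(x_j),
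$$
where $r$ is the projection to the orthogonal group. If the $x_i$ had norm $1$, this cocycle would have the same $\delta^2$ as $\alpha$. Their norms are instead local equations of a divisor congruent to $\phi^*R(\rho,X)$ modulo $2$, which accounts for the last term of the formula.
\medskip

\noindent{\it Relation to earlier work.}
Formul\ae\ of this type go back to Fr\"ohlich \cite{F} for fields. The ramification term first appears in Serre's work on Riemann surfaces \cite{Se1}, which was extended to Dedekind schemes in \cite{EKV} and to higher dimensions in \cite{CNET1}. Selander \cite{Sel} has reproved Serre's result by means of orbicurves. In \cite{CCMT}, Theorem~\ref{general} is deduced from a universal identity on a classifying topos, which is also applied to equivariant bundles on coverings with odd ramification.

The only earlier proof of Theorem~\ref{tame} known to us is that of \cite{CNET}. It factors $T\to Z\times_YX$ into partial normalisations, one for each $b_h$, and builds a metabolic bundle at each stage. It then expresses the invariants of these bundles through Chern classes of lagrangians, and evaluates the resulting determinants using the local description of the partial normalisations in \cite{CNET1}. None of these steps is needed here, and neither is the theory of projective $O_Y[G]$-modules. (Accordingly we do not recover the intermediate identity for total classes, Thm.~0.8 of \cite{CNET}.) Apart from the basic facts on Clifford groups and cocycles recalled in Sect.~1.a, we quote only Abhyankar's lemma and purity of the branch locus. They serve to put $\pi$ in its usual local form, which the original proof also uses.

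The authors of \cite{CNET} suggest in their introduction that a direct cocycle argument might exist, and this paper supplies one. The passage to $X/G_2$ comes from \cite{EKV} and \cite{CNET1}, and the decomposition under inertia is used in \cite{CNET}, Sect.~4.e. Our proof of Theorem~\ref{general} is a condensed form of theirs. The lift of a hyperbolic rotation is classical, and we use its norm just as one does to prove $w_2\equiv c_1 \pmod 2$ for a ${\rm Spin}^c$ structure (cf.\ \cite{ABS}).

\section{General twists}

\subsection{Clifford groups and cocycles}

We follow the conventions of \cite{CNET}; see \cite{Knu}, Chap.~IV, and \cite{EKV}, 1.9. The Clifford algebra of $(E,q)$ is generated by $E$ subject to $v^2=q(v,v)$. Write $|x|\in\Zt$ for the degree of a homogeneous element, and $\sigma$ for the anti-automorphism fixing $E$. The Clifford group ${\cal C}^*(E)$ consists of the homogeneous units $x$ with $xEx^{-1}=E$. It carries homomorphisms $N$ to ${\bf G}_m$ and $r$ to $\Or(E)$, given by
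$$
N(x)=\sigma(x)x,\qquad r(x)(v)=(-1)^{|x|}xvx^{-1},
$$
and $\det r(x)=(-1)^{|x|}$. With $\Ot(E)=\ker N$, the map $r$ gives a central extension of \'etale sheaves
$$
1\to\{\pm1\}\to\Ot(E)\to\Or(E)\to1 .
$$
An isometry extends to the Clifford algebras, and we denote the extension by the same letter. For $x$ in ${\cal C}^*(E)$ and $y$ homogeneous we then have
\begin{equation}\label{comm}
xy=(-1)^{|x||y|}\,r(x)(y)\,x ,
\end{equation}
since this holds for $y$ in $E$ and is multiplicative in $y$.

If $F$ is a twist of $E$ and $\varphi_i:E\to F$ are isometries over the members of an \'etale covering $(U_i)$, then the class $\alpha$ of $F$ is represented by $\alpha_{ij}=\varphi_i^{-1}\varphi_j$. The classes $\delta^1(\alpha)$ and $\delta^2(\alpha)$ are represented by
$$
\det\alpha_{ij}\qquad\mbox{and}\qquad
(\partial\tilde\alpha)_{ijk}=\tilde\alpha_{ij}\tilde\alpha_{jk}\tilde\alpha_{ik}^{-1},
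$$
where the $\tilde\alpha_{ij}$ are any lifts to $\Ot(E)$. Similarly, the class in $H^2(-,\Zt)$ of a divisor with local equations $f_i$ is represented by $\partial c$, where $c_{ij}^2=f_i/f_j$. In order to choose lifts or square roots we replace $U_{ij}$ by an \'etale covering of it, and suppress the extra index. In other words, we compute on a hypercovering (\cite{SGA4}, V.7).

\begin{lemma}\label{rotation}
Let $u,v$ be isotropic vectors with $2q(u,v)=1$, and let $s$ be an invertible scalar. Then $x=uv+s\,vu$ is an even element of ${\cal C}^*(E)$ with $N(x)=s$. The isometry $r(x)$ sends $u$ to $s^{-1}u$ and $v$ to $sv$, and it fixes the vectors orthogonal to both.
\end{lemma}

\Proof Since $u^2=v^2=0$ and $uv+vu=1$, the elements $uv$ and $vu$ are complementary idempotents. They are exchanged by $\sigma$, so $x$ is a unit and $\sigma(x)x=s$. Moreover $xu=u$, $ux=su$, $xv=sv$ and $vx=v$. A vector orthogonal to $u$ and $v$ anticommutes with both, and so commutes with $x$.
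\Endproof

\subsection{Proof of Theorem~\ref{general}}

We may assume that $E$ has constant rank $n$. Choose local isometries $\psi_i$ from $E$ to the sum of $n$ squares. As twists of that form, $E$ and $E_\alpha$ have the cocycles
$$
\gamma_{ij}=\psi_i\psi_j^{-1}\qquad\mbox{and}\qquad
\epsilon_{ij}=\psi_i\alpha_{ij}\psi_j^{-1}=(\psi_i\alpha_{ij}\psi_i^{-1})\gamma_{ij}.
$$
Taking determinants gives (i). For (ii), choose lifts $\tilde\alpha_{ij}$ and $\tilde\gamma_{ij}$. Then $\tilde\epsilon_{ij}=\psi_i(\tilde\alpha_{ij})\tilde\gamma_{ij}$ lifts $\epsilon_{ij}$. By (\ref{comm}) and the relation $\gamma_{ij}\psi_j=\psi_i$,
$$
\tilde\epsilon_{ij}\tilde\epsilon_{jk}
=\psi_i(\tilde\alpha_{ij})\,\tilde\gamma_{ij}\,\psi_j(\tilde\alpha_{jk})\,\tilde\gamma_{jk}
=(-1)^{|\tilde\gamma_{ij}||\tilde\alpha_{jk}|}\,
\psi_i(\tilde\alpha_{ij}\tilde\alpha_{jk})\,\tilde\gamma_{ij}\tilde\gamma_{jk}.
$$
Thus $\partial\tilde\epsilon$ is the product of $\partial\tilde\gamma$, of $\partial\tilde\alpha$ and of $(-1)^{|\tilde\gamma_{ij}||\tilde\alpha_{jk}|}$. These cocycles represent $w_2(E)$, $\delta^2(\alpha)$ and the cup product $w_1(E)\delta^1(\alpha)$ respectively.
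\Endproof

\section{The local form of a Fr\"ohlich twist}

From now on $\pi$ and $\rho$ are as in Theorem~\ref{tame}, and we write $F=E_{\rho,X}$.

\subsection{Tame coverings}

Fix a geometric point of $X$, with inertia group $I$. Let $B$ and $A$ be the strict henselisations of $X$ and $Y$ at this point and at its image. Then $X\times_Y\Spec A$ is the disjoint union of the $G$-translates of $\Spec B$, and the stabiliser of $\Spec B$ is $I$. In $\Spec A$ the divisor $b$ has an equation $a_1\cdots a_m$, where the $a_\ell$ are part of a regular system of parameters. The branch $a_\ell=0$ lies over some component $b_{h(\ell)}$, and we put $n_\ell=e_{h(\ell)}$. The next lemma is well known (cf.\ \cite{CNET1}, Lemma~2.3).

\begin{lemma}\label{kummer}
The $n_\ell$ are invertible in $A$, and
$$
B=A[t_1,\dots,t_m]/(t_1^{n_1}-a_1,\dots,t_m^{n_m}-a_m).
$$
Hence $I=\prod_\ell\mu_{n_\ell}$, where the $\ell$-th factor acts by scaling $t_\ell$.
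\end{lemma}

\Proof The ring $B'$ on the right is regular and strictly henselian. Abhyankar's lemma (\cite{SGA1}, XIII.5.2) states that the $n_\ell$ are invertible, and that the pull-back of our covering to $B'[1/a_1\cdots a_m]$ extends to a finite \'etale covering of $\Spec B'$. Such a covering is split, so $B$ embeds in the normal ring $B'$ over $A$. The two rings have the same ramification indices over $A$, and the degree of $B'/B$ is invertible in $A$. Hence $B'/B$ is \'etale in codimension one. By purity (\cite{SGA1}, X.3.1), a finite normal extension of a regular ring with this property is \'etale. Since $B$ is strictly henselian, $B'=B$.
\Endproof

\subsection{Trivialising the twist}

The sections of $F$ are the $G$-invariant sections of $\pi^*E\otimes\Dh$. In particular they are rational sections of $\pi^*E$, and there is a natural map
$$
\iota:\pi^*F\to\pi^*E\otimes\Dh .
$$
Extend $q$ bilinearly to the rational sections of $\pi^*E$. For $f,f'$ in $F$ the function $q(f,f')$ is $G$-invariant, so it is a rational function on $Y$. This is the form on $F$. It agrees with the form written $|G|^{-1}(q\otimes Tr_{X/Y})$ in \cite{CNET}, whose value for $f=\sum_g gf_0$ is by definition $Tr_{X/Y}\,q(f_0,f')=\sum_gq(gf_0,f')=q(f,f')$.

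Put $\Delta_X=\sum_hd^{(h)}\pi^{-1}(b_h)_{\rm red}$.

\begin{prop}\label{local}
The twist $F$ is a symmetric bundle. Every point of $X$ has a connected \'etale neighbourhood $U$ on which there are an isometry $\varphi:E_U\to F_U$ and an even element $x$ of ${\cal C}^*(E)$, defined over the function field of $U$, such that
$$
\iota\varphi=r(x)\qquad\mbox{and}\qquad{\rm div}\,N(x)=\Delta_X|_U .
$$
\end{prop}

\Proof We keep the notation of Lemma~\ref{kummer}. Let $\nu$ run through the integer vectors $(\nu_1,\dots,\nu_m)$ with $|\nu_\ell|<n_\ell/2$, and put $t^\nu=\prod t_\ell^{\nu_\ell}$. As the $n_\ell$ are odd, the characters $\chi^\nu$ by which $I$ acts on the $t^\nu$ are all the characters of $I$, each taken once. Since $|I|$ is invertible in $A$, the module $E_A$ is the direct sum of its $\chi^\nu$-eigenspaces $E_\nu$, and these are free. The form $q$ is $I$-invariant, so it pairs $E_\nu$ perfectly with $E_{-\nu}$ and trivially with every other eigenspace.

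The pull-back of $\Dh$ to $\Spec B$ is
$$
\Big(\prod_\ell t_\ell^{-(n_\ell-1)/2}\Big)B=\bigoplus_\nu A\,t^{-\nu}.
$$
Taking invariants commutes with flat base change, so
$$
F_A=\Big(E_A\otimes_A\bigoplus_\nu A\,t^{-\nu}\Big)^I=\bigoplus_\nu t^{-\nu}E_\nu .
$$
Let $\varphi:E_A\to F_A$ be multiplication by $t^{-\nu}$ on $E_\nu$. This is an isomorphism, and it preserves the forms because $t^{-\nu}t^{\nu}=1$. By faithful flatness, the coherent sheaf $F$ is locally free and its form is $O_Y$-valued and unimodular.

Over the fraction field of $B$ we have $\iota\varphi=\tau_1\cdots\tau_m$, where $\tau_\ell$ is multiplication by $t_\ell^{-k}$ on
$$
E_{\ell,k}=\bigoplus_{\nu_\ell=k}E_\nu .
$$
The inertia group of the divisor $t_\ell=0$ is the $\ell$-th factor of $I$, and $t_\ell$ spans the cotangent line at its generic point. Hence $E_{\ell,k}$ has rank $d_k^{(h(\ell))}$.

Fix $\ell$. For each $k>0$ choose a basis of $E_{\ell,k}$, and take the dual basis of $E_{\ell,-k}$ with respect to $2q$. The pairs $(u,v)$ of corresponding basis vectors span mutually orthogonal hyperbolic planes, whose sum has orthogonal complement $E_{\ell,0}$. By Lemma~\ref{rotation}, the product of the elements
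$$
uv+t_\ell^k\,vu
$$
over all these pairs is an even lift of $\tau_\ell$. Its norm is $t_\ell$ raised to the power $\sum_{k>0}k\,d_k^{(h(\ell))}=d^{(h(\ell))}$.

Let $x$ be the product of these $m$ lifts. Then $r(x)=\iota\varphi$, and $N(x)=\prod_\ell t_\ell^{d^{(h(\ell))}}$ is an equation of $\Delta_X$ in $\Spec B$. Only finitely many elements of $B$ are involved, so $\varphi$, $x$ and these two properties spread out to an \'etale neighbourhood.
\Endproof

\section{The tame case}

\subsection{The cocycle of the twist}

All inertia groups have odd order by Lemma~\ref{kummer}, so $G_2$ acts freely on $X$. Thus $p:X\to Z$ is a $G_2$-torsor and $Z$ is regular. The induced $G$-torsor $X\times^{G_2}G$ is therefore normal. It maps to $Z\times_YX$ by the finite morphism $(P,g)\mapsto(p(P),Pg)$. Over $Y\setminus b$, whose preimage is dense in both schemes, this is a morphism of $G$-torsors and hence an isomorphism. Therefore $T=X\times^{G_2}G$.

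Cover $X$ by \'etale neighbourhoods $s_i:U_i\to X$, with $\varphi_i$ and $x_i$ as in Proposition~\ref{local}. The maps $ps_i$ form an \'etale covering of $Z$. On $U_{ij}=U_i\times_ZU_j$ we have $s_j=s_ig_{ij}$, where $g_{ij}$ is locally constant with values in $G_2$. The cocycle $(g_{ij})$ represents $T$. Hence $\alpha$, and the class $\beta$ of $\phi^*F$ as a twist of $\phi^*E$, are represented by
$$
\alpha_{ij}=\rho(g_{ij})\qquad\mbox{and}\qquad\beta_{ij}=\varphi_i^{-1}\varphi_j .
$$

A section $f$ of $F$ is invariant, which means that $f(P)=\rho(g)f(Pg)$ for $g$ in $G$. So the maps $\iota_i=s_i^*\iota$ satisfy $\iota_i=\alpha_{ij}\iota_j$. As $\iota_i\varphi_i=r(x_i)$, we obtain, at the generic points of $U_{ij}$,
\begin{equation}\label{cocycle}
\beta_{ij}=r(x_i)^{-1}\,\alpha_{ij}\,r(x_j).
\end{equation}

\subsection{Proof of Theorem~\ref{tame}}

Proposition~\ref{local} shows that $F$ is a symmetric bundle. By Theorem~\ref{general} applied to $\beta$, together with (\ref{def}), it remains to prove that
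$$
\delta^1(\beta)=\delta^1(\alpha)\qquad\mbox{and}\qquad
\delta^2(\beta)=\delta^2(\alpha)+\phi^*R(\rho,X).
$$
The first equality follows from (\ref{cocycle}), because the $x_i$ are even.

Put $\Delta=\sum_hd^{(h)}\phi^{-1}(b_h)_{\rm red}$. Since $p$ is \'etale, we have
$$
p^*\Delta=\Delta_X\qquad\mbox{and}\qquad\phi^*b_h=e_h\,\phi^{-1}(b_h)_{\rm red}.
$$
By the first relation, $f_i=N(x_i)$ is an equation of $\Delta$ on $U_i$. By the second, and because the $e_h$ are odd, $\phi^*R(\rho,X)-\Delta$ is twice a divisor. So if we choose units $c_{ij}$ with $c_{ij}^2=f_i/f_j$, then $\partial c$ represents $\phi^*R(\rho,X)$ in $H^2(Z,\Zt)$.

Choose lifts $\tilde\alpha_{ij}$ of the $\alpha_{ij}$ to $\Ot(\phi^*E)$ and set
$$
\tilde\beta_{ij}=c_{ij}\,x_i^{-1}\tilde\alpha_{ij}\,x_j .
$$
This element has norm $c_{ij}^2f_i^{-1}f_j=1$, and by (\ref{cocycle}) it lifts $\beta_{ij}$ at the generic points of $U_{ij}$. The lifts of $\beta_{ij}$ to $\Ot(\phi^*E)$ are the sections of a finite \'etale double cover of the normal scheme $U_{ij}$, so $\tilde\beta_{ij}$ extends to a lift over all of $U_{ij}$. Finally, as scalars are central,
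$$
(\partial\tilde\beta)_{ijk}
=(\partial c)_{ijk}\;x_i^{-1}(\partial\tilde\alpha)_{ijk}\,x_i
=(\partial c)_{ijk}\,(\partial\tilde\alpha)_{ijk}.
$$
This equality of locally constant signs holds at the generic points, and hence everywhere. Thus $\delta^2(\beta)=\phi^*R(\rho,X)+\delta^2(\alpha)$.
\Endproof

\noindent{\bf Remark.}
The only property of $G_2$ that we used is that it acts freely on $X$. If $\pi$ is \'etale we may therefore replace $G_2$ by $G$, so that $Z=Y$, and take $x_i=1$. Then (\ref{cocycle}) reads $\beta=\alpha$, and we recover the results of \cite{CNET} for torsors (Prop.~0.3 and Thm.~0.4).

\end{document}
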